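\documentclass[a4paper,11pt,reqno]{amsproc}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\vek}[1]{\mathbf{#1}}
\newcommand{\mat}[1]{\mathbf{#1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\pair}[2]{\langle#1,#2\rangle}
\newcommand{\whom}{\mathrm{w}_{\mathrm{hom}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}

\title[]{A Short Proof of Honold's Theorems on Homogeneous Two-Weight Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Honold proved that a modular two-weight code over a finite Frobenius
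  ring defines a strongly regular graph and, if only the zero word has
  weight zero, a dual two-weight code and a partial difference set. We
  give a short proof of these theorems, including the converse and all
  parameters. Both graphs involved come from one quadratic identity,
  and the dual weights from one summation.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $R$ be a finite Frobenius ring and $\chi$ a generating character
of $R$, that is, a character of $(R,+)$ which is nontrivial on every
nonzero left ideal and on every nonzero right ideal. (Each of the two
conditions implies the other \cite{wood99}.) The normalized
homogeneous weight of $a\in R$ is
\begin{equation}
  \label{eq:whom}
  \whom(a)=1-\frac{1}{\abs{R^\times}}\sum_{u\in R^\times}\chi(ua)
  =1-\frac{1}{\abs{R^\times}}\sum_{u\in R^\times}\chi(au);
\end{equation}
the two expressions agree by \cite[Th.~2]{honold01}. The weight of a
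word is the sum of the weights of its entries. This weight goes back
to \cite{ch97} for $\Z_m$ and to \cite{gs00,hn99} for more general
rings.

Over a finite field, projective two-weight codes correspond to partial
difference sets, define strongly regular graphs and come in dual pairs
\cite{ck86,delsarte72}. Byrne, Greferath and Honold \cite{bgh08}
obtained the graph for regular projective codes over $R$. Honold
\cite{honold14} then proved the whole correspondence for modular
codes. His proof uses the values of $\whom$ on the socle of $R$,
correlation formulas for $\whom$ on ideals, on $R^k$ and on codes, and
Wood's description of one-weight codes \cite{wood02}.

Two other approaches are known. Byrne, Kiermaier and Sneyd
\cite{bks12} derive strong regularity from the distance matrix, for
regular projective codes without nonzero words of weight zero; see
also \cite{bs16}. The work closest to ours is that of Xu, Chen, Kan
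and Han \cite{xckh26}, who generalize Honold's results by means of
reflexive partitions. Their framework \cite[Sect.~2.1 and~3]{xckh26}
rests on the reflexivity criterion of \cite{gl15} and on the link
between reflexive partitions and association schemes. The parameters
are extracted from a system of relations between two Krawtchouk
matrices.

Here we prove all four theorems of \cite{honold14} (Theorems 12, 15,
16 and 17 there) without any of these tools. Apart from the
orthogonality of characters, we need only \eqref{eq:whom} and a
standard fact on cyclic modules, which serves to restate the
definition of modularity. The saving comes from expanding in the
functions $1-\psi$, where $\psi$ is a nontrivial character. The weight
functions of a code and of its dual are, up to scale, plain sums of
such functions, and the zero word drops out of the expansions. The
graph parameters can then be read off from the sum and the product of
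two weights.

The ingredients themselves are known. Proposition~\ref{prop:pds}(b) is
the character criterion for partial difference sets \cite{ma94},
written in terms of Laplacian eigenvalues as in \cite{vdh98}. Formula
\eqref{eq:weight} appears at the end of \cite{honold14}, where it is
used for one implication only, and in matrix form in \cite{bks12}.
Lemma~\ref{lma:dual} is an instance of Delsarte's duality
\cite[Sect.~2.6]{delsarte73}; its counterparts in \cite{xckh26} are
Prop.~3.3 and Eq.~(2.7). We prove all three below. Our contribution is
the short route from them to the full theorems.

\section{Two properties of character sums}\label{sec:sums}

Let $V,W$ be finite abelian groups, and write $V^*=V\setminus\{0\}$,
$W^*=W\setminus\{0\}$. Suppose that
$\pair{\cdot}{\cdot}\colon V\times W\to\C^\times$ is a
\emph{nondegenerate pairing}: the maps $\pair{v}{\cdot}$ and
$\pair{\cdot}{g}$ are characters, nontrivial for $v\in V^*$ and
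$g\in W^*$. Everything in this section also holds with $V$ and $W$
interchanged.

A nontrivial character sums to zero, so evaluating
$\sum_{v,g}\pair{v}{g}$ in both orders gives $\abs{V}=\abs{W}=:N$. Put
\begin{equation*}
  [v,g]=1-\pair{v}{g}.
\end{equation*}
For the same reason we have, for $g,h\in W^*$,
\begin{equation}
  \label{eq:orth}
  \sum_{v\in V}[v,g]=N,\qquad
  \sum_{v\in V}[v,g][v,h]=
  \begin{cases}
    2N&\text{if $g=-h$},\\
    N&\text{otherwise}.
  \end{cases}
\end{equation}
The functions $[\,\cdot\,,g]$, $g\in W^*$, are linearly independent,
because distinct characters are. For $A\subseteq W^*$ let $1_A$ be the
indicator function of $A$, and set
\begin{equation*}
  \ell_A(v)=\sum_{g\in A}[v,g].
\end{equation*}
Note that $\ell_A(0)=0$, and that $\ell_{W^*}=N$ on $V^*$.

A set $A=-A\subseteq W^*$ of size $K$ is a (regular)
\emph{$(N,K,\lambda,\mu)$ partial difference set} if the number
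$\nu(g)$ of pairs $(h,h')\in A\times A$ with $h-h'=g$ equals $\lambda$
for $g\in A$ and $\mu$ for $g\in W^*\setminus A$.

\begin{proposition}
  \label{prop:pds}
  Let $A=-A\subseteq W^*$ have size $K>0$.
  \begin{enumerate}[(a)]
  \item $\ell_A$ is constant on $V^*$ iff $A=W^*$.
  \item $A$ is an $(N,K,\lambda,\mu)$ partial difference set iff every
    value of $\ell_A$ on $V^*$ is a root of
    $X^2-(2K-\lambda+\mu)X+\mu N$. In particular, if these values lie
    in $\{a,b\}$, then $A$ is a partial difference set with
    \begin{equation}
      \label{eq:vieta}
      \mu=\frac{ab}{N},\qquad\lambda=\mu+2K-a-b.
    \end{equation}
  \end{enumerate}
\end{proposition}
\begin{proof}
  (a) $\ell_A$ is constant on $V^*$ iff it is a multiple of
  $\ell_{W^*}$. By linear independence this means $A=W^*$.

  (b) Since
  $\sum_{h\in A}\pair{v}{h}=\sum_{h\in A}\pair{v}{-h}=K-\ell_A(v)$, we
  have
  \begin{equation*}
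    \sum_{g\in W^*}\nu(g)[v,g]
    =\sum_{h,h'\in A}\bigl(1-\pair{v}{h-h'}\bigr)
    =K^2-\bigl(K-\ell_A(v)\bigr)^2.
  \end{equation*}
  By linear independence, $\nu=(\lambda-\mu)1_A+\mu$ holds on $W^*$
  iff $2K\ell_A-\ell_A^2=(\lambda-\mu)\ell_A+\mu\ell_{W^*}$ holds on
  $V$. At $0$ the latter equation is trivially true, and on $V^*$ it
  is the stated quadratic equation.
\end{proof}

\section{Modular Codes and Their Strongly Regular Graphs}\label{sec:graph}

Let $\mat{G}\in R^{k\times n}$ have nonzero columns
$\vek{g}_1,\dots,\vek{g}_n$. With $\vek{x}$ denoting a row vector and
$\vek{y}$ a column vector, put
\begin{equation*}
  C=\{\vek{x}\mat{G};\vek{x}\in R^k\},\qquad
  D=\{\mat{G}\vek{y};\vek{y}\in R^n\},\qquad
  \Omega=\vek{g}_1R^\times\cup\dots\cup\vek{g}_nR^\times.
\end{equation*}
Thus $C$ is a left linear code without all-zero coordinates, $D$ is a
right module, and $\Omega=-\Omega\subseteq D\setminus\{\vek{0}\}$. Let
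$C_0$ be the set of codewords of weight $0$; it may contain nonzero
words.

\begin{definition}[\cite{honold14}]
  The code $C$ is \emph{modular of index} $r\in\Q$ if, for every $j$,
  exactly $r\abs{\vek{g}_jR^\times}$ indices $i$ satisfy
  $\vek{g}_iR=\vek{g}_jR$. For right linear codes the sides are
  interchanged.
\end{definition}

\begin{fact}[{\cite[Prop.~5.1]{wood99}}]
  Two elements of a finite left or right $R$-module generate the same
  submodule iff they lie in the same $R^\times$-orbit.
\end{fact}

So $C$ is modular of index $r$ iff every $R^\times$-orbit
$O\subseteq\Omega$ contains $\vek{g}_j$ for exactly $r\abs{O}$ indices
$j$. We assume this from now on. Summing over the orbits gives
$n=r\abs{\Omega}$; in particular $r>0$.

For $\vek{c}=\vek{x}\mat{G}\in C$ and $\vek{g}=\mat{G}\vek{y}\in D$,
the element $\vek{x}\vek{g}=\vek{c}\vek{y}$ of $R$ depends only on
$\vek{c}$ and $\vek{g}$. Hence we may define
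\begin{equation*}
  \pair{\vek{c}}{\vek{g}}=\chi(\vek{x}\vek{g})=\chi(\vek{c}\vek{y}),
\end{equation*}
which is a character in each argument. Let $W$ be the subgroup of
$(D,+)$ generated by $\Omega$.

\begin{lemma}
  \label{lma:weight}
  For every $\vek{c}\in C$,
  \begin{equation}
    \label{eq:weight}
    \whom(\vek{c})
    =r\sum_{\vek{g}\in\Omega}\bigl(1-\pair{\vek{c}}{\vek{g}}\bigr)\geq 0.
  \end{equation}
  The set $C_0$ is a subgroup of $C$, and $\pair{\cdot}{\cdot}$
  induces a nondegenerate pairing of $V=C/C_0$ with $W$. If
  $C_0=\{\vek{0}\}$, then $W=D$.
\end{lemma}
\begin{proof}
  Let $\vek{c}=\vek{x}\mat{G}$. As $u$ runs through $R^\times$, the
  vector $\vek{g}_ju$ visits all points of its orbit equally often. By
  \eqref{eq:whom}, $\whom(\vek{x}\vek{g}_j)$ is therefore the mean of
  $1-\pair{\vek{c}}{\vek{g}}$ over $\vek{g}\in\vek{g}_jR^\times$. Each
  orbit $O\subseteq\Omega$ occurs for $r\abs{O}$ indices $j$, which
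  gives the equality in \eqref{eq:weight}.

  The sum is real because $\Omega=-\Omega$. Each term has nonnegative
  real part, which vanishes only if $\pair{\vek{c}}{\vek{g}}=1$. Hence
  $\whom(\vek{c})\geq0$, and $C_0$ is the subgroup of those $\vek{c}$
  for which $\pair{\vek{c}}{\cdot}$ is trivial on $W$. For nonzero
  $\vek{g}\in D$ the left ideal $\{\vek{x}\vek{g};\vek{x}\in R^k\}$ is
  nonzero, so $\pair{\cdot}{\vek{g}}$ is nontrivial. This proves
  nondegeneracy on $V\times W$. If $C_0=\{\vek{0}\}$, it proves
  nondegeneracy on $C\times D$ as well, and then
  $\abs{D}=\abs{C}=\abs{W}$.
\end{proof}

We may thus apply Section~\ref{sec:sums} with $N=\abs{C}/\abs{C_0}$
and regard the weight as a function on $V$, namely
$\whom=r\ell_\Omega$.

For the rest of this section let $C$ be a \emph{two-weight code},
meaning that exactly two nonzero weights $w_1<w_2$ occur. Let $C_1$ be
the set of codewords of weight $w_1$, let $S=C_1/C_0\subseteq V^*$ be
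its image in $V$, and put $K=\abs{S}$. We have $S=-S$, since $-1$ is a
unit.

\begin{lemma}
  \label{lma:dual}
  We have $w_2+(w_2-w_1)K=(w_2-n)N$. The function $\ell_S$ equals
  $w_1'$ on $\Omega$ and $w_2'$ on $W^*\setminus\Omega$, where
  \begin{equation*}
    w_1'=\frac{(w_2-n-r)N}{w_2-w_1}=\frac{Kw_1}{n},\qquad
    w_2'=\frac{(w_2-n)N}{w_2-w_1}.
  \end{equation*}
  In particular $0<w_1'<w_2'$.
\end{lemma}
\begin{proof}
  The function $f=w_2-r\ell_\Omega$ on $V$ equals $w_2$ at $0$, equals
  $w_2-w_1$ on $S$, and vanishes elsewhere. By \eqref{eq:orth} and
  $r\abs{\Omega}=n$ we get, for $h\in W^*$,
  \begin{align*}
    w_2+(w_2-w_1)K&=\sum_{v\in V}f(v)=(w_2-n)N,\\
    (w_2-w_1)\,\ell_S(h)&=\sum_{v\in V}f(v)[v,h]
    =\bigl(w_2-n-r\,1_\Omega(h)\bigr)N.
  \end{align*}
  Finally, summing $r[v,g]$ over $(v,g)\in S\times\Omega$ in both
  orders gives $Kw_1=nw_1'$.
\end{proof}

A graph on $N$ vertices is \emph{strongly regular with parameters
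$(N,K,\lambda,\mu)$} if all degrees equal $K$ and the number of common
neighbours of two distinct vertices is $\lambda$ when they are
adjacent and $\mu$ when they are not. It is \emph{trivial} if
$\mu\in\{0,K\}$. Let $\Gamma(C)$ be the graph on $V=C/C_0$ in which
two vertices are joined when their difference lies in $S$, that is,
has weight $w_1$. The common neighbours of $v$ and $v'$ correspond to
the ways of writing $v-v'$ as a difference of two elements of $S$. So
$\Gamma(C)$ is strongly regular iff $S$ is a partial difference set,
and the parameters are the same.

\begin{theorem}[{\cite[Th.~12]{honold14}}]
  \label{thm:graph}
  For every modular two-weight code $C$, the graph $\Gamma(C)$ is
  strongly regular, and
  \begin{gather*}
    N=\frac{\abs{C}}{\abs{C_0}},\qquad
    K=\frac{(w_2-n)N-w_2}{w_2-w_1},\\
    \lambda=\frac{K\bigl(\frac{w_1^2}{n}-2w_1\bigr)+w_2(K-1)}{w_2-w_1},
    \qquad
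    \mu=\frac{K\bigl(\frac{w_1w_2}{n}-w_1\bigr)}{w_2-w_1}.
  \end{gather*}
  It is trivial precisely when $w_1=n$.
\end{theorem}
\begin{proof}
  Lemma~\ref{lma:dual} gives $K$ and shows that
  $\ell_S(W^*)\subseteq\{w_1',w_2'\}$. By Prop.~\ref{prop:pds}(b),
  with $V$ and $W$ interchanged, $S$ is a partial difference set with
  \begin{equation*}
    \mu=\frac{w_1'w_2'}{N}=\frac{Kw_1}{n}\cdot\frac{w_2-n}{w_2-w_1},
    \qquad
    \lambda-\mu=2K-w_1'-w_2'=K-\frac{Kw_1}{n}-\frac{w_2}{w_2-w_1}.
  \end{equation*}
  This is the stated $\mu$, and adding the two equations gives the
  stated $\lambda$. We have $\mu>0$ because $w_1',w_2'>0$. Moreover
  $\mu=K$ iff $w_1(w_2-n)=n(w_2-w_1)$, that is, iff $w_1=n$.
\end{proof}

\section{The Dual Code and the Converse}\label{sec:dual}

In this section $C$ is modular of index $r$ with $C_0=\{\vek{0}\}$, so
that $V=C$, $W=D$ and $N=\abs{C}$.

\begin{definition}[\cite{honold14}]
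  Suppose $C$ is a two-weight code. Put $b_1=\abs{C_1}$, and list the
  words of $C_1$ as the rows of a matrix $\mat{M}\in R^{b_1\times n}$.
  The \emph{dual} of $C$ is the right linear code
  $C'=\{\mat{M}\vek{y};\vek{y}\in R^n\}$.
\end{definition}

\begin{theorem}[{\cite[Th.~15]{honold14}}]
  \label{thm:dual}
  Let $C$ be a modular two-weight code of index $r$ with
  $C_0=\{\vek{0}\}$. Then $C'$ is a modular two-weight code of index
  $1$ in which only the zero word has weight $0$. Its nonzero weights
  are
  \begin{equation*}
    w_1'=\frac{(w_2-n-r)\abs{C}}{w_2-w_1}=\frac{b_1w_1}{n},\qquad
    w_2'=\frac{(w_2-n)\abs{C}}{w_2-w_1}.
  \end{equation*}
\end{theorem}
\begin{proof}
  By \eqref{eq:whom}, $uC_1=C_1$ for all $u\in R^\times$. So the rows
  of $\mat{M}$ are distinct nonzero vectors forming full orbits, and
  $C'$ is modular of index $1$. As these rows lie in $C$, the rule
  $\varphi(\mat{G}\vek{y})=\mat{M}\vek{y}$ defines a surjective
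  homomorphism $\varphi\colon D\to C'$. For $\vek{g}=\mat{G}\vek{y}$,
  \begin{equation*}
    \whom\bigl(\varphi(\vek{g})\bigr)
    =\frac{1}{\abs{R^\times}}\sum_{u\in R^\times}\sum_{\vek{c}\in C_1}
    \bigl(1-\chi(u\vek{c}\vek{y})\bigr)
    =\sum_{\vek{c}\in C_1}\bigl(1-\chi(\vek{c}\vek{y})\bigr)
    =\ell_S(\vek{g}).
  \end{equation*}
  By Lemma~\ref{lma:dual} this is $w_1'>0$ on $\Omega$ and $w_2'>w_1'$
  on $D^*\setminus\Omega$. Hence $\varphi$ is an isomorphism, and only
  the zero word of $C'$ has weight $0$. Both weights occur: $\Omega$
  is nonempty, and $\Omega\neq D^*$ by Prop.~\ref{prop:pds}(a), since
  $\ell_\Omega$ takes two values on $C^*$.
\end{proof}

\begin{theorem}[{\cite[Th.~16]{honold14}}]
  \label{thm:dualgraph}
  For $C$ as in Th.~\ref{thm:dual}, $\Gamma(C')$ is a strongly regular
  graph with
  \begin{equation*}
    N'=\abs{C},\quad K'=\frac{n}{r},\quad
    \lambda'=\frac{2n-w_1-w_2}{r}+\frac{w_1w_2}{r^2\abs{C}},\quad
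    \mu'=\frac{w_1w_2}{r^2\abs{C}}.
  \end{equation*}
  Like $\Gamma(C)$, it is trivial precisely when $w_1=n$.
\end{theorem}
\begin{proof}
  The isomorphism $\varphi$ maps $\Omega$ onto the set of words of
  weight $w_1'$ in $C'$. We have $\abs{\Omega}=n/r$, and the values of
  $\ell_\Omega$ on $C^*$ are $w_1/r$ and $w_2/r$. So
  Prop.~\ref{prop:pds}(b) applies to $\Omega$, and \eqref{eq:vieta}
  gives the parameters. Finally, $C'$ is a left linear code of length
  $b_1$ over the opposite ring, which is Frobenius and by
  \eqref{eq:whom} has the same weight. By Th.~\ref{thm:graph},
  $\Gamma(C')$ is trivial iff $w_1'=b_1$, that is, iff $w_1=n$.
\end{proof}

\begin{theorem}[{\cite[Th.~17]{honold14}}]
  \label{thm:equivalence}
  For a modular code $C$ with $C_0=\{\vek{0}\}$, these two conditions
  are equivalent:
  \begin{enumerate}[(i)]
  \item $C$ has exactly two nonzero weights;
  \item $\Omega$ is a partial difference set in $(D,+)$, and
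    $\Omega\cup\{\vek{0}\}$ is not a submodule of $R^k_R$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  The nonzero weights of $C$ are the values of $r\ell_\Omega$ on
  $C^*$. By Prop.~\ref{prop:pds}(b) there are at most two of them iff
  $\Omega$ is a partial difference set in $D$. By
  Prop.~\ref{prop:pds}(a) there is only one iff
  $\Omega\cup\{\vek{0}\}=D$. Since $\Omega$ generates $D$, this
  happens iff $\Omega\cup\{\vek{0}\}$ is a submodule.
\end{proof}

\begin{remark}
  For arbitrary $C_0$, the same argument shows that a modular code has
  exactly two nonzero weights iff $\Omega$ is a partial difference set
  in $W$ other than $W^*$. Here $W$ cannot be replaced by $D$. For
  example, over $R=\F_2\times\F_2$ the $2\times2$ identity matrix
  generates a modular code with nonzero weights $2$ and $4$, and
  $\Omega=\{\vek{g}_1,\vek{g}_2\}$. The vector $\vek{g}_1+\vek{g}_2$
  occurs twice as a difference of elements of $\Omega$, while the
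  twelve vectors of $D\setminus W$ do not occur at all.
\end{remark}

\end{document}
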